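\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prob}[theo]{Problem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\def\endpf{\hfill\rule{6pt}{6pt}\bigskip}
\begin{document}

\title{Tur\'an's Problem for Triple Systems and\\ the Powers of the Codegrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $t_p(n,H)$ be the largest sum of the $p$-th powers of the codegrees in an
$H$-free triple system with $n$ vertices. When $H$ is complete, the case $p=1$
is Tur\'an's problem, and the case $p=2$ has been solved asymptotically, by
computer, for four and five vertices. We determine $t_p(n,H)$ for every complete
$H$ of odd order, once $p$ is linear in that order. Namely, if $p\ge100k$ and
$n$ is large, then the construction proposed by Tur\'an for $K_{2k+1}^3$ is the
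unique extremal system. The same statement for some $p=o(k)$ would imply an
asymptotic form of Tur\'an's conjecture. For large $p$ we also extend the
Erd\H{o}s--Stone theorem and the critical edge theorem of Simonovits to all
triple systems, and we find the leading term for the tetrahedron.
\end{abstract}

\section{Introduction}

By a \emph{triple system} we mean a finite $3$-uniform hypergraph, and $K_t^3$ is
the complete one on $t$ vertices. The \emph{codegree} of a pair of vertices is
the number of edges containing it. For real $p\ge1$, let $e_p(G)$ be the sum of
the $p$-th powers of the codegrees of all unordered pairs of $G$. Write
$t_p(n,H)$ for the maximum of $e_p(G)$ over the $H$-free triple systems $G$ on
$n$ vertices, and put
\[
\sigma_p(H)=\limsup_{n\to\infty}\frac{2t_p(n,H)}{n^{p+2}} .
\]
Thus $t_1(n,H)$ is three times the Tur\'an number of $H$, and $\sigma_1(H)$ is
its Tur\'an density.

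The corresponding parameter for graphs, with degrees in place of codegrees, was
introduced by Caro and Yuster \cite{CaYu}. They showed that the Tur\'an graph
remains extremal for a forbidden clique when $p\le3$, and that this can fail for
larger $p$. Much is now known about graphs. For the non-bipartite case see
Bollob\'as and Nikiforov \cite{BoNi}. For the bipartite case see F\"uredi and
K\"undgen \cite{FuKu}, Gao, Liu, Ma and Pikhurko \cite{GLMP}, and Hu, Lan and Liu
\cite{HLL}.

For triple systems even the forbidden cliques are not understood. Split $n$
vertices into $k$ parts as evenly as possible, and let $T(n,k)$ consist of all
triples that are not contained in one part. This system has no $K_{2k+1}^3$, and
Tur\'an conjectured that its density $1-1/k^2$ is best possible (see the surveys
\cite{Ke,Sid}). The conjecture is open for every $k\ge2$. The general bound of
de Caen \cite{De} is $\sigma_1(K_{2k+1}^3)\le1-1/(k(2k-1))$, which leaves a factor
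of about two in the density of the missing triples.

Balogh, Clemen and Lidick\'y \cite{BCL1,BCL2} began the study of the powers of
the codegrees. Using flag algebras they proved that $\sigma_2(K_4^3)=1/3$ and
$\sigma_2(K_5^3)=5/8$. The first of these results was later made exact by Bodn\'ar
et al.\ \cite{Bod}. Chen, I\v{l}kovi\v{c}, Le\'on, Liu and Pikhurko \cite{CILLP}
developed a general framework for such norms and applied it to expansions of
graphs and to the generalized triangle. As far as we know, $\sigma_p(K_t^3)$ has
not been determined for any $t\ge6$ and any $p\ge1$.

Our main result handles all odd $t$. Put
\[
\kappa(k,p)=\lim_{n\to\infty}\frac{2e_p(T(n,k))}{n^{p+2}}
=1-\frac1k+\frac1k\Big(1-\frac1k\Big)^p .
\]

\begin{theo}\label{t11}
Let $k\ge2$ and let $p\ge100k$. Then
$t_p(n,K_{2k+1}^3)\le\frac12\kappa(k,p)n^{p+2}$ for all $n$. Moreover, for
$n>n_0(k,p)$ we have
\[
t_p(n,K_{2k+1}^3)=e_p(T(n,k)),
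\]
and $T(n,k)$ is the only extremal system.
\end{theo}

The linear bound on $p$ is as far as one can go without facing Tur\'an's problem
itself. Indeed, $z^p\ge1-p(1-z)$ on $[0,1]$, so $1-\sigma_p(H)\le
p(1-\sigma_1(H))$. If $\sigma_p(K_{2k+1}^3)=\kappa(k,p)$ held for some
$p=p(k)=o(k)$, we would get
\[
1-\sigma_1(K_{2k+1}^3)\ge\frac{1-(1-1/k)^p}{kp}=\frac{1-o(1)}{k^2},
\]
which is Tur\'an's conjecture in asymptotic form.

We next consider arbitrary forbidden systems. The \emph{chromatic number}
$\chi(H)$ is the least number of colors in a vertex coloring of $H$ with no
monochromatic edge. An edge is \emph{critical} if its removal lowers $\chi(H)$.
For graphs, these two notions govern the theorems of Erd\H{o}s and Stone
\cite{ErSt} and of Simonovits \cite{Sim}. For triple systems and $p=1$ no such
description is possible: Li and Liu \cite{LiLi} showed that it is undecidable
whether a given construction attains the Tur\'an density. For large $p$, however,
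both theorems carry over.

\begin{theo}\label{t12}
Let $H$ be a triple system with $\chi(H)=k+1\ge2$.
\begin{enumerate}
\item $\sigma_p(H)\to1-1/k$ as $p\to\infty$.
\item Let $k\ge2$, $p>p_0(H)$ and $n>n_0(H,p)$. Then $t_p(n,H)=e_p(T(n,k))$ if
and only if $H$ has a critical edge. In that case $T(n,k)$ is the only extremal
system.
\end{enumerate}
\end{theo}

Cliques of even order have no critical edge. For them we do not obtain exact
values, but we can say how fast the limit in Theorem \ref{t12} is approached.

\begin{theo}\label{t13}
As $p\to\infty$ we have $\sigma_p(K_4^3)=(2/e+o(1))/p$, and
$\sigma_p(K_{2k+2}^3)=1-1/k+\Theta(1/p)$ for every fixed $k\ge2$.
\end{theo}

The proof of Theorem \ref{t11} starts from the random ordering argument that
gives the bound of Caro and Tuza \cite{CaTu} on the independence number of a
hypergraph. This argument loses nothing on $T(n,k)$. It reduces the problem to an
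inequality about one graph at a time, namely the complement of the link of a
vertex, and that inequality (Lemma \ref{l22}) is the main new ingredient. The
passage to exact results follows the stability method of Simonovits \cite{Sim}.

Section 2 proves the upper bound in Theorem \ref{t11}. Section 3 completes the
proof of that theorem and proves Theorem \ref{t12}. Theorem \ref{t13} is proved in
Section 4, and Section 5 lists some questions that remain.

\section{Complete systems of odd order}

We use the following notation from now on. Let $G$ be a triple system on $V$, and
let $\mu$ be a probability distribution on $V$, uniform unless we say otherwise.
A triple $uvw$ of vertices is \emph{missing} if it is not an edge. In particular,
a triple with a repeated vertex is missing. Put
\[
d(u,v)=\mu\{w:uvw\in G\},\qquad m(u,v)=1-d(u,v),\qquad \Phi_p=\E\,d(u,v)^p,
\]
where $u,v$ are independent with distribution $\mu$. For uniform $\mu$ we have
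$\Phi_p=2e_p(G)/n^{p+2}$. Also put
\[
x=1/k,\qquad h(z)=1-(1-z)^p,\qquad g(z)=zh(z),\qquad
\kappa=\kappa(k,p)=1-g(x).
\]
The function $h$ is increasing and concave on $[0,1]$.

We first study graphs. Let $M$ be a symmetric measurable relation on a probability
space $(V,\mu)$, with loops allowed, and let $m(v)$ be the measure of the
neighborhood of $v$. Take independent samples $v_1,v_2,\ldots$, and let $P_j$ be
the probability that there are no indices $a<b\le j$ with $v_av_b\in M$. Define
\[
\psi(M)=\sum_{j\ge0}P_j,\qquad c(M)=\int h(m(v))\,d\mu(v).
\]
So $\psi(M)$ is the expected number of samples until an edge appears. If $M$
consists of all pairs from a set of measure $s$, then $\psi(M)=2/s$ and
$c(M)=g(s)$.

\begin{lemma}\label{l21}
Let $S\subseteq V$ have measure $s>0$. Let $\beta$ be the measure of the ordered
non-adjacent pairs in $S\times S$, and let $\eta=\int_{V\setminus S}m\,d\mu$. Then
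\[
\psi(M)\ge\frac2s+\frac{\beta-10\eta}{s^3}.
\]
\end{lemma}
\textbf{Proof:}\, Let $Z_j$ be the number of indices $a\le j$ with $v_a\in S$. The
identity $\sum_j\binom ji(1-s)^{j-i}=s^{-i-1}$ gives, for every $i\ge0$,
\begin{equation}\label{e1}
\sum_{j\ge0}\Prob(Z_j=i)=\frac1s,\qquad
\sum_{j\ge2}\binom j2\Prob(Z_{j-2}=i)=\binom{i+2}2\frac1{s^3}.
\end{equation}
Let $A_j$ be the event that either $Z_j\le1$, or $Z_j=2$ and the two samples in
$S$ are non-adjacent. Given $Z_j=2$, the latter has probability $\beta/s^2$. Hence
$\sum_j\Prob(A_j)=2/s+\beta/s^3$.

Let $Y_j$ count the pairs $a<b\le j$ such that $v_av_b\in M$ and at least one of
$v_a,v_b$ is outside $S$. Then
\[
P_j\ge\Prob(A_j)-\E\big[Y_j\mathbf 1_{Z_j\le2}\big].
\]
Write $\eta=\eta_1+\eta_2$, where $\eta_1$ and $\eta_2$ are the measures of the
adjacent pairs in $(V\setminus S)\times S$ and in $(V\setminus S)^2$,
respectively. For $j\ge2$,
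\[
\E\big[Y_j\mathbf 1_{Z_j\le2}\big]
=\binom j2\big(2\eta_1\Prob(Z_{j-2}\le1)+\eta_2\Prob(Z_{j-2}\le2)\big).
\]
By (\ref{e1}) these terms add up to $(8\eta_1+10\eta_2)/s^3\le10\eta/s^3$.
\endpf

For the rest of this section let $k\ge2$ and $p\ge100k$, so that $px\ge100$. Put
$\lambda=2/(x^2g'(x))$. Since $g'(x)=1+(1-x)^{p-1}(px-1+x)$ lies between $1$ and
$1.001$, we have
\begin{equation}\label{e2}
1.998/x^2\le\lambda\le2/x^2 .
\end{equation}
Define the \emph{defect} of $M$ by
\[
D(M)=\psi(M)+\lambda c(M)-2k-\lambda g(x).
\]
It vanishes for a clique of measure $x$. The next lemma shows that no graph does
better.

\begin{lemma}\label{l22}
Let $S=\{v:m(v)>2/p\}$, let $s=\mu(S)$, and let $\eta=\int_{V\setminus S}m\,d\mu$.
Then
\[
D(M)\ge\frac{(s-x)^2+\eta}{20}.
\]
\end{lemma}
\textbf{Proof:}\, Put $\tau=2/p$, so that $h(\tau)\ge1-e^{-2}>0.864$. By
concavity, $h(z)\ge0.432pz\ge43.2z/x$ for $z\le\tau$.

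Let $S'\supseteq S$ be any set of measure $s'\ge0.49x$, and define $\beta'$ and
$\eta'$ for it as in Lemma \ref{l21}. By (\ref{e2}),
\[
\lambda\int_{V\setminus S'}h(m)\,d\mu\ge\frac{86\eta'}{x^3},
\qquad\mbox{while}\qquad \frac{10\eta'}{s'^3}\le\frac{85\eta'}{x^3}.
\]
Hence Lemma \ref{l21} gives
\begin{equation}\label{e3}
\psi(M)+\lambda c(M)\ge\frac2{s'}+\frac{\beta'}{s'^3}
+\lambda\int_{S'}h(m)\,d\mu+\eta' .
\end{equation}
Note that $2k+\lambda g(x)\le4/x$ and that $(s-x)^2+\eta\le2$. So the lemma holds
whenever $\psi(M)+\lambda c(M)\ge4.08/x$. There are three ranges of $s$ to check.

\medskip\noindent\textbf{Case 1:}\, $s\le0.49x$. Replacing $V$ by $V\times[0,1]$,
we may assume that $\mu$ has no atoms. Choose $S'\supseteq S$ of measure exactly
$0.49x$. The first term on the right of (\ref{e3}) exceeds $4.08/x$.

\medskip\noindent\textbf{Case 2:}\, $s\ge1.8x$. Take $S'=S$ and write $s=zx$.
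Since $h(m)>0.864$ on $S$, the right side of (\ref{e3}) is at least
$(2/z+1.72z)/x$. This exceeds $4.2/x$ for $z\ge1.8$.

\medskip\noindent\textbf{Case 3:}\, $0.49x<s<1.8x$. Take $S'=S$. Here
$\tau\le x/50<s/24$, so the chord of $h$ between $\tau$ and $s$ has slope at most
$e^{-2}/(s-\tau)<0.142/s$. By concavity and monotonicity, every $v\in S$ satisfies
\[
h(m(v))\ge h(s)-\frac{0.142}{s}\max\{s-m(v),0\}.
\]
The non-neighbors of $v$ in $S$ have measure at least $\max\{s-m(v),0\}$.
Integrating over $S$ we obtain
\[
\lambda\int_Sh(m)\,d\mu\ge\lambda g(s)-\frac{0.284\,\beta'}{x^2s}
\ge\lambda g(s)-\frac{\beta'}{s^3},
\]
because $0.284\cdot1.8^2<1$. Thus (\ref{e3}) gives
$\psi(M)+\lambda c(M)\ge R(s)+\eta$, where $R(z)=2/z+\lambda g(z)$.

By the choice of $\lambda$ we have $R'(x)=0$. Also
$g''(z)\ge-zp^2(1-z)^{p-2}$. For $0.49x\le z\le1.8x$ we have $pz\ge49$, and so
\[
z^3R''(z)\ge4-2\cdot1.8^2(pz)^2e^{2-pz}>3 .
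\]
Therefore $R(s)\ge R(x)+(s-x)^2$, and $D(M)\ge(s-x)^2+\eta$. \endpf

For a vertex $u$ of a triple system $G$, let $M_u$ be the relation that consists
of the pairs $vw$ for which $uvw$ is missing. The degree of $v$ in $M_u$ is
$m(u,v)$.

\begin{coro}\label{c23}
If $G$ has no $K_{2k+1}^3$, then for every distribution $\mu$ on its vertices,
\[
0\le\E_u\,D(M_u)\le\lambda(\kappa-\Phi_p).
\]
In particular, $\Phi_p\le\kappa$.
\end{coro}
\textbf{Proof:}\, Take independent samples $v_1,v_2,\ldots$ from $\mu$. Call an
index $j$ \emph{good} if $v_av_bv_j$ is an edge for all $a<b<j$. The samples at any
three good indices form an edge, and in particular they are distinct. Hence at
most $2k$ indices are good.

Given $v_{j+1}=u$, the index $j+1$ is good with probability $P_j$, computed in
$M_u$. Summing over $j$ gives $\E_u\psi(M_u)\le2k$. Since
$\E_uc(M_u)=1-\Phi_p$, the upper bound follows. The lower bound is Lemma
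\ref{l22}. \endpf

Taking $\mu$ uniform proves the first assertion of Theorem \ref{t11}. As $T(n,k)$
has no $K_{2k+1}^3$, we also get $\sigma_p(K_{2k+1}^3)=\kappa$.

\section{Systems with a critical edge}

We begin by interpreting $\Phi_q$ for a positive integer $q$. Take independent
random vertices $v_1,\ldots,v_{q+2}$ of $G$. Form a graph $\Gamma_q$ on the
indices by joining $a$ and $b$ if $v_av_bv_i$ is an edge for every other index
$i$. Each pair is joined with probability $\Phi_q$, so
\begin{equation}\label{e4}
\E\,e(\Gamma_q)=\binom{q+2}2\Phi_q .
\end{equation}
Every triple of indices that contains an edge of $\Gamma_q$ gives an edge of $G$.

\begin{lemma}\label{l31}
Let $\chi(H)=k+1\ge2$. There is a function $\xi(q)\to0$, depending only on $H$,
such that every $H$-free system satisfies $\Phi_q\le1-1/k+\xi(q)$ for all positive
integers $q$.
\end{lemma}
\textbf{Proof:}\, Let $H$ have $f$ vertices. Suppose that $\Gamma_q$ contains a
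complete $(k+1)$-partite graph with parts of size $f$. Then the corresponding
samples are distinct, and every triple of them that is not inside a part is an
edge. This gives a copy of $H$. Hence $\Gamma_q$ never contains that graph, and
the lemma follows from (\ref{e4}) and the Erd\H{o}s--Stone theorem. \endpf

Since $\Phi_p$ is non-increasing in $p$ and $T(n,k)$ is $H$-free, this proves the
first part of Theorem \ref{t12}.

For the rest of the section, let $\chi(H)=k+1\ge3$ and let $e$ be a critical edge
of $H$. Fix a proper $k$-coloring of $H-e$. In it $e$ is monochromatic. Choose
$\ell\ge2$ so that the class containing $e$ has at most $\ell+1$ vertices and all
other classes have at most $\ell$. For $H=K_{2k+1}^3$ we take $\ell=2$.

Say that a system on $n$ vertices has property $P(\epsilon)$ if for every vertex
$v$ there are at most $(x+\epsilon)n$ vertices $u$ with $m(u,v)>\epsilon$.

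\begin{lemma}\label{l32}
There is an $\epsilon=\epsilon(H)>0$ such that the following holds for
$p\ge50\ell k$ and $n>n_0(H,p)$. If $G$ is $H$-free, has $n$ vertices and has
property $P(\epsilon)$, then $e_p(G)\le e_p(T(n,k))$, with equality only for
$G=T(n,k)$.
\end{lemma}
\textbf{Proof:}\, In this proof $o(1)$ denotes a quantity that tends to zero as
$\epsilon\to0$ and $n\to\infty$, at a rate that depends only on $H$. Call a pair
$uv$ \emph{light} if $m(u,v)\le\epsilon$. Given a partition of the vertices, a pair
or a triple is \emph{inner} if it lies in one part, and \emph{crossing} otherwise.

\medskip\noindent\textbf{Step 1: an approximate partition.}\, Let $H$ have $f$
vertices, and let $\rho$ be the probability that $k+1$ random vertices are
pairwise light. Sample $k+1$ groups of $f$ vertices each. Applying Jensen's
inequality once for each group shows that, with probability at least
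$\rho^{f^{k+1}}$, all pairs from different groups are light. When this happens,
some triple that is not inside a group is missing, as $G$ is $H$-free. A given pair
is light, and forms a missing triple with a given third sample, with probability
at most $\epsilon$. Hence $\rho^{f^{k+1}}\le((k+1)f)^3\epsilon$, and $\rho=o(1)$.

The graph of light pairs therefore has at least $(1-x-\epsilon)n^2/2$ edges and
$o(n^{k+1})$ copies of $K_{k+1}$. By the removal lemma \cite{EFR} it can be made
$K_{k+1}$-free by deleting $o(n^2)$ edges. By the stability theorem \cite{Sim} it
then differs in $o(n^2)$ edges from a balanced complete $k$-partite graph. Let
$V_1,\ldots,V_k$ be the parts of that graph. All but $o(n^2)$ crossing pairs are
light. Thus at most $\epsilon_1n^3$ ordered crossing triples are missing, for some
$\epsilon_1=o(1)$ with $\epsilon_1\ge\epsilon$.

\medskip\noindent\textbf{Step 2: placing every vertex.}\, Put
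$\delta=\epsilon_1^{1/4}$. We claim that each vertex $v$ has fewer than $\delta n$
light partners in some part. Otherwise, choose $\ell$ independent random light
partners of $v$ in every part. A given crossing triple of them is missing with
probability at most $\epsilon_1/\delta^3$. Two given ones form a missing triple
with $v$ with probability at most $\epsilon/\delta$. Both bounds are $o(1)$, so for
some choice none of these triples is missing. This gives a copy of $H$, with $v$ in
the role of a vertex of $e$, and the claim follows.

Move each vertex to a part in which it has fewer than $\delta n$ light partners. A
vertex that changes its part lay in at least $(x-o(1))n$ crossing pairs that are
not light. So only $o(n)$ vertices move, and the new parts, again called $V_i$,
have size $(x+o(1))n$. Each vertex now has $(x-o(1))n$ non-light partners in its own
part. By $P(\epsilon)$ it has only $o(n)$ elsewhere. It follows that
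\begin{equation}\label{e5}
\mbox{every vertex lies in $o(n^2)$ missing crossing triples.}
\end{equation}

\noindent\textbf{Step 3: special pairs.}\, Put $\theta=1/(4\ell k)$. Call an inner
pair $uv$, with $u\ne v$, \emph{special} if $uvy$ is missing for at least
$\theta n$ vertices $y$ outside its part. By (\ref{e5}), every vertex lies in at
most $\zeta(n-2)$ special pairs, for some positive $\zeta=o(1)$.

We claim that every inner edge $uvw$ contains a special pair. Suppose not. Choose
$\ell-2$ random vertices from the part of $uvw$, and $\ell$ from each other part.
With probability $1-o(1)$ they are distinct from each other and from $u,v,w$.
Consider the crossing triples formed by these vertices and $u,v,w$. By (\ref{e5}),
the expected number of missing ones that contain at most one of $u,v,w$ is $o(1)$.
The expected number of missing ones that contain two of $u,v,w$ is at most
\[
3\ell\cdot\frac{\theta n}{\min_i|V_i|}=\frac34+o(1).
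\]
So for some choice no crossing triple is missing. This gives a copy of $H$ with
$uvw$ in the role of $e$, a contradiction.

\medskip\noindent\textbf{Step 4: comparing codegrees.}\, Let $G^*$ consist of all
crossing triples, and let $N$ be the number of ordered special pairs. We compare
$2e_p(G)$ with $2e_p(G^*)$, viewing both as sums over ordered pairs.

For an ordered crossing pair $(u,y)$, let $a(u,y)$ be the number of $v$ such that
$uv$ is special and $uvy$ is missing. Then $a(u,y)\le\zeta(n-2)$ and
$\sum a(u,y)\ge N\theta n$. The codegree of $uy$ is $n-2$ in $G^*$, and at most
$n-2-a(u,y)$ in $G$. By concavity, for $0\le a\le\zeta(n-2)$,
\[
(n-2)^p-(n-2-a)^p\ge a(n-2)^{p-1}\,\frac{1-(1-\zeta)^p}{\zeta}
\ge40\ell k\,a(n-2)^{p-1}.
\]
The last inequality holds since the fraction increases with $p$, and equals
$50\ell k-o(1)$ when $p=50\ell k$. Hence, for $n>n_0(H,p)$, the crossing pairs
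contribute at least $9Nn^p$ less in $G$ than in $G^*$.

The special pairs contribute at most $Nn^p$ in $G$. Now let $uv$ be a non-special
pair in $V_i$, and let $b(u,v)$ be the number of inner edges that contain it. By
Step 3, $b(u,v)\le2\zeta n$. The codegree of $uv$ is $n-|V_i|$ in $G^*$. In $G$ it
is at most $n-|V_i|+b(u,v)$, which is at most $(1-x/2)n$. So the contribution of
$uv$ in $G$ exceeds its contribution in $G^*$ by at most
\[
p(1-x/2)^{p-1}n^{p-1}b(u,v).
\]
By Step 3 there are at most $(N/2)\cdot2xn$ inner edges, and each contains at most
four ordered non-special pairs. Since $px\ge100$, the total excess of these pairs
is at most $4px(1-x/2)^{p-1}Nn^p\le Nn^p$. Altogether,
\[
2e_p(G)\le2e_p(G^*)-7Nn^p .
\]
If $N=0$ then there are no inner edges, and $G\subseteq G^*$. Therefore
$e_p(G)\le e_p(G^*)$, with equality only for $G=G^*$.

\medskip\noindent\textbf{Step 5: balancing the parts.}\, We have
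\[
2e_p(G^*)=n(n-1)(n-2)^p-\sum_iW(|V_i|),\qquad
W(y)=y(y-1)\big((n-2)^p-(n-y)^p\big).
\]
As $n\to\infty$, the function $n^{-p}W''(zn)$ converges uniformly on
$[x/2,3x/2]$ to $(z^2h(z))''$. On this interval $pz\ge50$, so
\[
(z^2h(z))''\ge2-2e^{-pz}-(pz)^2e^{2-pz}>1 .
\]
Thus $W$ is strictly convex on an interval that contains all the $|V_i|$, and the
balanced partition is the unique best one. \endpf

It remains to obtain property $P(\epsilon)$. For a vertex $v$ put
\[
\Delta(v)=2\,\E_u\,d(u,v)^p+p\,\E_{u,w}\big[d(u,w)^{p-1}\mathbf 1_{uvw\in G}\big].
\]
The average of $\Delta(v)$ is $(p+2)\Phi_p$. For fixed $p\ge2$, deleting $v$
decreases $2e_p(G)$ by $(\Delta(v)+O(1/n))n^{p+1}$. Call a sequence of $H$-free
systems \emph{tight} if their orders tend to infinity and
\[
\min_v\Delta(v)\ge(p+2)\sigma_p(H)-o(1).
\]
Here and in the rest of this section, $p$ is fixed and $o(1)$ is taken along the
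sequence. Averaging over $v$ shows that $\Phi_p\to\sigma_p(H)$ along every tight
sequence.

\begin{lemma}\label{l33}
Let $\epsilon>0$. Suppose that either $H=K_{2k+1}^3$ and $p\ge100k$, or
$p>p_1(H,\epsilon)$. Then all but finitely many members of a tight sequence have
property $P(\epsilon)$.
\end{lemma}
\textbf{Proof:}\, First let $H=K_{2k+1}^3$ and $p\ge100k$, so that
$\sigma_p(H)=\kappa$. Fix a vertex $v$. Let $\mu_\gamma$ be the distribution that
picks $v$ with probability $\gamma$, and a uniform vertex otherwise. Under
$\mu_\gamma$ the number $d(u,w)$ becomes
$(1-\gamma)d(u,w)+\gamma\mathbf 1_{uvw\in G}$. Expanding in $\gamma$, we find that
$\Phi_p$ becomes
\[
\Phi_p+\gamma\big(\Delta(v)-(p+2)\Phi_p\big)+O(\gamma^2)
\ge\kappa-o(1)-O(\gamma^2),
\]
uniformly in $v$. Apply Corollary \ref{c23} to $\mu_\gamma$. All defects are
nonnegative and $\mu_\gamma(v)\ge\gamma$, so $\gamma D(M_v)\le o(1)+O(\gamma^2)$.
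If $\gamma$ tends to zero slowly enough, then $D(M_v)=o(1)$ uniformly in $v$.

By Lemma \ref{l22}, there is a set of $\mu_\gamma$-measure $x+o(1)$ outside which
the degrees of $M_v$ have integral $o(1)$. So the vertices of degree more than
$\epsilon/2$ in $M_v$ have $\mu_\gamma$-measure at most $x+o(1)$. Since
$\gamma\to0$, property $P(\epsilon)$ follows.

Now let $H$ be arbitrary, let $p\ge2$, and put $q=\lfloor p/2\rfloor$. We have
$\Delta(v)\le2-2c(M_v)+p\Phi_{p-1}$. By tightness,
\[
2c(M_v)\le2(1-\Phi_p)+p(\Phi_{p-1}-\Phi_p)+o(1).
\]
The function $t\mapsto\Phi_t$ is convex and non-increasing, so
\[
p(\Phi_{p-1}-\Phi_p)\le\frac p{p-q}(\Phi_q-\Phi_p)\le2(\Phi_q-\Phi_p).
\]
Also $\Phi_p\ge1-x-o(1)$, as $T(n,k)$ is $H$-free. Lemma \ref{l31} now gives
$c(M_v)\le x+\xi(q)+o(1)$. The proportion of vertices $u$ with $m(u,v)>\epsilon$ is
at most $c(M_v)/(1-(1-\epsilon)^p)$. For $p>p_1(H,\epsilon)$ this is eventually
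below $x+\epsilon$. \endpf

\noindent\textbf{Proof of Theorems \ref{t11} and \ref{t12}:}\, Only the exact
statements remain. If $H$ has no critical edge, then $T(n,k)$ together with one
more edge is still $H$-free, so $T(n,k)$ is not extremal.

Suppose then that $H$ has a critical edge, and take $\epsilon$ from Lemma
\ref{l32}. Let $p\ge100k$ if $H=K_{2k+1}^3$, and let
$p>\max\{50\ell k,p_1(H,\epsilon)\}$ otherwise. By Lemmas \ref{l32} and \ref{l33},
\begin{equation}\label{e6}
\begin{array}{c}
\mbox{all but finitely many members $G$ of a tight sequence satisfy}\\
\mbox{$e_p(G)\le e_p(T(|V(G)|,k))$, with equality only for $G=T(|V(G)|,k)$.}
\end{array}
\end{equation}

We first show that $\sigma=\sigma_p(H)$ equals $\kappa$. Fix $0<\delta<\sigma$, and
take an $H$-free system with a large number $n$ of vertices and with
$\Phi_p\ge\sigma-\delta/2$. Repeatedly delete a vertex with
$\Delta(v)<(p+2)(\sigma-\delta)$, as long as there is one. The total decrease of
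$2e_p$ is at most $(\sigma-\delta)n^{p+2}+O(n^{p+1})$. So $2e_p$ stays above
$\delta n^{p+2}/3$, and the process stops with $\Omega(n)$ vertices left. Letting
$\delta\to0$ we obtain a tight sequence, and (\ref{e6}) gives $\sigma\le\kappa$.
The reverse inequality is given by $T(n,k)$.

Put $t(n)=e_p(T(n,k))$. All vertices of $T(n,k)$ have
$\Delta(v)=(p+2)\kappa+o(1)$, and so
\[
2\big(t(n)-t(n-1)\big)=\big((p+2)\kappa+o(1)\big)n^{p+1}.
\]
Suppose that for infinitely many $n$ there is an $H$-free system $G\ne T(n,k)$ on
$n$ vertices with $e_p(G)\ge t(n)$. Starting from $G$, and with $j$ denoting the
current number of vertices, delete a vertex whenever this decreases $e_p$ by at
most $t(j)-t(j-1)-1$. The process ends with a system $G'$ on $n'$ vertices such
that
\[
e_p(G')\ge t(n')+n-n' .
\]
Since $e_p(G')\le n'^{\,p+2}$, we have $n'\to\infty$. By the stopping rule, the
systems $G'$ form a tight sequence. Now (\ref{e6}) forces $n'=n$ and $G=T(n,k)$ for
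large $n$, a contradiction. \endpf

\section{Complete systems of even order}

\textbf{Proof of Theorem \ref{t13}:}\, For the lower bounds, let $k\ge1$. Choose a
set $A$ of $\lfloor n/p\rfloor$ vertices in one part $V_1$ of $T(n,k)$, and add all
triples of $V_1$ that have exactly one vertex in $A$. The part $V_1$ spans no
$K_4^3$, so the new system has no $K_{2k+2}^3$. The pairs between $A$ and
$V_1\setminus A$ have $d(u,v)\to1-1/p$ as $n\to\infty$. Hence
\[
\sigma_p(K_{2k+2}^3)\ge1-\frac1k+\frac2p\Big(\frac1k-\frac1p\Big)
\Big(1-\frac1p\Big)^p=1-\frac1k+\frac{2+o(1)}{ekp}.
\]

If $G$ has no $K_{2k+2}^3$, then $\Gamma_q$ has no two disjoint copies of
$K_{k+1}$, because every triple in their union contains an edge of $\Gamma_q$. So
$\Gamma_q$ becomes $K_{k+1}$-free after at most $k+1$ vertices are deleted. By
(\ref{e4}) and Tur\'an's theorem, $\Phi_q\le1-1/k+O(k/q)$. This proves the second
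assertion.

Now let $G$ have no $K_4^3$, and write $\omega(u,v)=d(u,v)^p$. The estimates below
are uniform in $G$, and $o(\cdot)$ refers to $p\to\infty$. We have just seen that
$\Phi_q=O(1/q)$. Taking $q=\lfloor p/2\rfloor$ and using the convexity of
$t\mapsto\Phi_t$, we get
\[
\E\,m(u,v)\omega(u,v)=\Phi_p-\Phi_{p+1}\le\frac{\Phi_q}{p+1-q}=O(p^{-2}).
\]
Fix $\delta>0$ and let $A=\{u:\E_v\,\omega(u,v)\ge\delta\}$. Then
$\mu(A)\le\Phi_p/\delta=O(1/(\delta p))$.

Let $Q=\E[\omega(u,v)\mathbf 1_{u,v\notin A}]$. For any vertices $u,v,y,z$, one of
the four triples that they form is missing. Give the quadruples outside $A$ the
weight $\omega(u,v)\omega(y,z)$. By symmetry,
\[
Q^2\le4\,\E\big[\omega(u,v)\omega(y,z)\mathbf 1_{y\notin A}
\mathbf 1_{uvy\notin G}\big]\le4\delta\,\E\,m(u,v)\omega(u,v)=O(\delta p^{-2}).
\]
For a vertex $u$ put $A_u=\{a\in A:m(a,u)\le p^{-1/2}\}$. If
$a\in A\setminus A_u$, then $\omega(a,u)\le e^{-\sqrt p}$. Therefore
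\begin{equation}\label{e7}
\Phi_p\le2\,\E\big[\omega(a,u)\mathbf 1_{a\in A_u}\big]+2e^{-\sqrt p}
+O(\sqrt\delta/p).
\end{equation}

Suppose that $a,a'\in A_u$ and that $aa'u$ is an edge. No vertex forms an edge with
all three pairs of $aa'u$, so $d(a,a')\le m(a,u)+m(a',u)\le2p^{-1/2}$. Hence the
quantities $r(a,u)=\mu\{a'\in A_u:aa'u\in G\}$ satisfy
\[
\E\big[r(a,u)\mathbf 1_{a\in A_u}\big]\le2p^{-1/2}\mu(A)^2
=O(\delta^{-2}p^{-5/2}).
\]
We have $m(a,u)\ge\mu(A_u)-r(a,u)$, and the function $z\mapsto\min\{1,e^{-z}\}$ is
$1$-Lipschitz. Thus $\omega(a,u)\le e^{-p\mu(A_u)}+p\,r(a,u)$. Since
$ze^{-pz}\le1/(ep)$, the expectation in (\ref{e7}) is at most
$1/(ep)+O(\delta^{-2}p^{-3/2})$. Letting first $p\to\infty$ and then $\delta\to0$
gives $\sigma_p(K_4^3)\le(2/e+o(1))/p$. \endpf

\section{Concluding remarks and open problems}

We have not tried to optimize the constant $100$ in Theorem \ref{t11}. The method
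cannot reach $p=1$, however. For small $\rho$, a random-like graph of density
$\rho$ has $\psi\approx\sqrt{\pi/(2\rho)}$, whereas a clique of the same density
has $\psi=2/\sqrt\rho$. Tur\'an's conjecture itself is left open, and so is the
following intermediate range. The case $k=p=2$ is the theorem of \cite{BCL1}.

\begin{prob}\label{p51}
Is $\sigma_p(K_{2k+1}^3)=\kappa(k,p)$ for all $k\ge2$ and all $p\ge2$?
\end{prob}

For cliques of even order our results are only asymptotic in $p$. The construction
in Section 4 suggests the value of the second term.

\begin{prob}\label{p52}
Is $\sigma_p(K_{2k+2}^3)=1-1/k+(2+o(1))/(ekp)$ for every fixed $k\ge2$? Determine
$\sigma_p(K_4^3)$ exactly for large $p$.
\end{prob}

The bound on $p_0(H)$ that comes from the proof of Theorem \ref{t12} is much weaker
than the linear bound for cliques.

\begin{prob}\label{p53}
Can $p_0(H)$ be taken polynomial in the number of vertices of $H$?
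\end{prob}

\end{document}
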